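\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\pdt}{\partial_t}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}

\title[Plane waves and micropolar instability]{Instability of an anisotropic micropolar fluid under a uniform microtorque: a proof by plane waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

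\begin{document}

\begin{abstract}
We give a short proof of a theorem of Remond-Tiedrez and Tice: under a uniform microtorque, the equilibrium of a periodic micropolar fluid with oblong microstructure is nonlinearly unstable in $L^2$, and the escape time is set by the maximal linear growth rate. Along plane waves the transport terms and the pressure vanish, and the equations become quadratic. One contraction then produces the solution all the way to the escape time.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Brief discussion of the model}

In Eringen's theory of micropolar fluids \cite{eringen}, each point of a viscous fluid carries a small rigid body. The unknowns are the velocity $u\in\R^3$ and pressure $p\in\R$ of the fluid, together with the angular velocity $\omega\in\R^3$ and the inertia tensor $J$ of the body. The latter is a symmetric positive definite $3\times3$ matrix. On $\T^3=\R^3/(2\pi\Z)^3$, with a constant microtorque $\tau e_3$ as the only forcing, these satisfy
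\begin{subequations}\label{eq:sys}
\begin{align}
\pdt u+(u\cdot\nabla)u&=\tilde\mu\Delta u+\kappa\nabla\times\omega-\nabla p,\label{eq:u}\\
\nabla\cdot u&=0,\label{eq:div}\\
J\big(\pdt\omega+(u\cdot\nabla)\omega\big)+\omega\times J\omega
&=\kappa\nabla\times u-2\kappa\omega+(\tilde\alpha-\tilde\gamma)\nabla(\nabla\cdot\omega)+\tilde\gamma\Delta\omega+\tau e_3,\label{eq:omega}\\
\pdt J+(u\cdot\nabla)J&=[\Omega,J].\label{eq:J}
\end{align}
\end{subequations}
Here $\Omega$ is the matrix of $v\mapsto\omega\times v$, the bracket is the commutator, and $\tilde\mu=\mu+\kappa/2$. We write $X=(u,\omega,J)$. If the body has moments of inertia $\lambda,\lambda,\nu$, then a steady solution is given by $p=0$ and
\[
X_{eq}=(0,\omega_{eq},J_{eq}),\qquad \omega_{eq}=de_3,\qquad d=\frac{\tau}{2\kappa},\qquad J_{eq}=\diag(\lambda,\lambda,\nu).
\]
In this state the fluid is at rest and each body spins about its axis of symmetry. Our standing assumptions, which are those of \cite{RT}, are
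\begin{equation}\label{eq:assumptions}
\mu,\ \kappa,\ \tilde\alpha,\ \tilde\gamma,\ \tau>0\qquad\text{and}\qquad\lambda>\nu>0 .
\end{equation}
The inequality $\lambda>\nu$ says that the microstructure is \emph{inertially oblong}, or rod-like.

\subsection{Statement of the main result}

Our purpose is to give a new proof of the following theorem. We state it informally here and precisely in Theorem \ref{thm:main}.

\begin{thm}[$L^2$ instability; Remond-Tiedrez and Tice \cite{RT}]\label{thm:informal}
Under \eqref{eq:assumptions} the equilibrium $X_{eq}$ is nonlinearly unstable in $L^2$. The linearization about $X_{eq}$ has a maximal growth rate $\eta_*>0$, and for some fixed $Z_0$ and $\theta>0$ and all small $\iota>0$, the solution issuing from $X_{eq}+\iota Z_0$ is at distance more than $\theta/2$ from $X_{eq}$ at time $\eta_*^{-1}\log(\theta/\iota)$.
\end{thm}

The hypotheses, the form of the data and the escape time are the same as in \cite{RT}. The solutions we construct are smooth in space and have zero pressure. A variant of the construction gives solutions for which $J$ has spectrum exactly $\{\lambda,\lambda,\nu\}$ at every point (Corollary \ref{cor:homogeneous}).

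\section{Background, preliminaries, and discussion}

\subsection{Previous work}

We refer to \cite[\S2]{RT} for the derivation of \eqref{eq:sys} and for the literature on isotropic micropolar fluids. The oblate equilibrium, $\nu>\lambda$, is shown to be asymptotically stable in \cite{RT2}.

The only earlier proof of Theorem \ref{thm:informal} that we know of is the original one, which follows the bootstrap strategy of Guo and Strauss \cite{guo_strauss}. It finds $\eta_*$ by applying Rouch\'e's theorem and the implicit function theorem to a characteristic polynomial of degree eight, computed by machine. It then combines nonlinear energy estimates in $H^4$, a Galerkin construction of local solutions, and a continuation argument. We need none of these steps and we invoke no result of \cite{RT}, but we do borrow three observations from that paper. The zero Fourier mode is unstable; the left side of \eqref{eq:omega} is the material derivative of $J\omega$; and the symmetric part of the linearized symbol is at most $C|k|^{-2}$, which controls the semigroup at high frequencies. The last of these is reproved in Lemma \ref{lem:structure}.

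The other tools are also well known. That a transverse plane wave does not advect itself is a classical fact about incompressible flow; see for instance Craik and Criminale \cite{craik}. Constructing unstable solutions as fixed points in exponentially weighted spaces is the Lyapunov--Perron method, which Da Prato and Lunardi \cite{daprato_lunardi} combined with maximal regularity to treat fully nonlinear parabolic equations. Our norm takes the supremum in time separately for each Fourier mode, and is of the type used by Duchon and Robert \cite{duchon_robert} for vortex sheets and by Ambrose and Mazzucato \cite{ambrose_mazzucato} for a parabolic problem. Among recent instability proofs, Bian \cite{bian} avoids local existence theory for first-order systems by summing Grenier's expansion \cite{grenier} in analytic spaces, and Bianchini, Franzoi and Maspero \cite{bfm} use a contraction argument for the Boussinesq equations. The contribution of this paper is the reduction of \eqref{eq:sys} to a quadratic system on which these tools become elementary.

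\subsection{Heuristics for the reduction}

Spatially constant solutions of \eqref{eq:sys} obey an ODE, and the instability of that ODE already implies that $X_{eq}$ is unstable. It does not give the stated escape time, because the numerics in \cite[\S2.5]{RT} indicate that the fastest mode can have a wavenumber $k_*\neq0$. We therefore work with functions of $t$ and $k_*\cdot x$. For these, incompressibility forces a velocity of average zero to be orthogonal to $k_*$, so that $u\cdot\nabla$ annihilates every unknown. The only nonlinearities that survive are $\pdt(J\omega)$ and $[\Omega,J]$. Both are quadratic, and neither contains a spatial derivative.

\subsection{Summary of techniques and plan of paper}

In Section \ref{sec:linear} we show that $\eta_*$ is positive by inspecting a $2\times2$ matrix, and that it is attained because growth rates are at most $C|k|^{-2}$. We then prove that a forcing of size $e^{2\eta_*t}$ produces a response which, \emph{together with its time derivative}, is of size $e^{2\eta_*t}$, uniformly in the wavenumber. This allows us to leave a time derivative in the nonlinearity, so that we never have to invert $J$. In Section \ref{sec:nonlinear} we carry out the reduction and prove a bilinear estimate whose constant does not depend on the length of the time interval. Section \ref{sec:instability} concludes with the contraction mapping theorem. Appendix \ref{sec:uniqueness}, which is not used in the proof of Theorem \ref{thm:main}, shows that no other strong solution has the same data.

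\subsection{Notation}

Constants $C$ depend only on the parameters in \eqref{eq:assumptions}, and constants $C(m)$ may also depend on a Sobolev index $m\geqslant0$. In particular they never depend on $k$, $T$, $\theta$ or $\iota$. Fourier series are written $f=\sum_k\hat f_ke^{ik\cdot x}$. A bar denotes complex conjugation, and the products $v\cdot v'$ and $K:K'=\sum K_{ij}K'_{ij}$ are bilinear. We write $\Sym$ for the complex $3\times3$ matrices with $K^T=K$, and $W$ for the matrix of $v\mapsto w\times v$. For $k\in\Z^3$ we set
\[
E_k=\{(v,w,K)\in\C^3\times\C^3\times\Sym:\ k\cdot v=0\}\quad\text{if }k\neq0,\qquad E_0=\{0\}\times\C^3\times\Sym .
\]
These spaces contain the Fourier coefficients of perturbations whose velocity is divergence-free and of average zero. On triples $y=(v,w,K)$ we use the inner product and norm
\[
\langle y,y'\rangle=v\cdot\bar v'+J_{eq}w\cdot\bar w'+K:\bar K',\qquad |y|^2=\langle y,y\rangle .
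\]
This norm is equivalent to the Euclidean one. The spaces $L^2$ and $H^m$ carry their usual norms.

\section{Analysis of the linearization}\label{sec:linear}

We first write down the linearized operator. We then determine its maximal growth rate, solve the forced linear problem, and select a growing mode.

Let $Z=(u,w,K)=X-X_{eq}$, and define
\[
\A w=(\tilde\alpha-\tilde\gamma)\nabla(\nabla\cdot w)+\tilde\gamma\Delta w-2\kappa w,\qquad
\ell(w,K)=[\Omega_{eq},K]+[W,J_{eq}].
\]
The right side of \eqref{eq:omega} equals $\kappa\nabla\times u+\A w$. Since $\Omega\omega=0$ we have
\begin{equation}\label{eq:precession}
[\Omega,J]\,\omega=\omega\times J\omega ,
\end{equation}
so by \eqref{eq:J} the left side of \eqref{eq:omega} equals $(\pdt+u\cdot\nabla)(J\omega)$. To first order in $Z$, therefore, $\pdt K=\ell(w,K)$ and $\pdt(J_{eq}w+K\omega_{eq})=\kappa\nabla\times u+\A w$, while the pressure is harmonic and hence constant. The linearization is thus $\pdt Z=LZ$, where
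\begin{equation}\label{eq:L}
LZ=\Big(\tilde\mu\Delta u+\kappa\nabla\times w,\ \ J_{eq}^{-1}\big(\kappa\nabla\times u+\A w-\ell(w,K)\,\omega_{eq}\big),\ \ \ell(w,K)\Big).
\end{equation}
The symbol of $L$ at $k\in\Z^3$ maps $E_k$ to itself, and we denote it by $L_k:E_k\to E_k$.

\subsection{The structure of the symbol}

Let $w_h=(w_1,w_2)$ and let $R=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Multiplying out the commutators shows that
\begin{equation}\label{eq:blocks}
\text{if }K=\begin{pmatrix}K_h&a\\a^T&K_{33}\end{pmatrix}\text{ then }
\ell(w,K)=\begin{pmatrix}d[R,K_h]&b\\b^T&0\end{pmatrix},\text{ where }b=R\big(da+(\lambda-\nu)w_h\big).
\end{equation}
In particular $\ell(w,K)\,\omega_{eq}=d\,(b,0)$. Next we separate the viscous part of $L_k$ from the rest.

\begin{lemma}[Splitting of the symbol]\label{lem:structure}
We have $L_k=B-S_k$, where $B$ does not depend on $k$ and $S_k$ is self-adjoint and nonnegative on $E_k$. Moreover there is a constant $C_*>0$ such that
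\begin{equation}\label{eq:high}
\re\langle L_ky,y\rangle\leqslant C_*|k|^{-2}|y|^2\qquad\text{for all }k\neq0\text{ and }y\in E_k .
\end{equation}
\end{lemma}

\begin{proof}
For $y=(v,w,K)\in E_k$ let $By=\big(0,-J_{eq}^{-1}\ell(w,K)\,\omega_{eq},\ell(w,K)\big)$, and let $S_k=B-L_k$. Then
\[
\langle S_ky,y\rangle=\tilde\mu|k|^2|v|^2-2\kappa\re\big((ik\times v)\cdot\bar w\big)+2\kappa|w|^2+(\tilde\alpha-\tilde\gamma)|k\cdot w|^2+\tilde\gamma|k|^2|w|^2 .
\]
We use $|k\times v|=|k||v|$ and $|k|^2|w|^2=|k\cdot w|^2+|k\times w|^2$ to rewrite this as
\begin{equation}\label{eq:S}
\langle S_ky,y\rangle=\mu|k|^2|v|^2+2\kappa\big|\tfrac i2k\times v-w\big|^2+\tilde\alpha|k\cdot w|^2+\tilde\gamma|k\times w|^2\geqslant c|k|^2|w|^2,
\end{equation}
with $c=\min(\tilde\alpha,\tilde\gamma)$. The form is real and nonnegative, so $S_k$ is self-adjoint and nonnegative.

The only term of $\langle By,y\rangle$ without a factor of $w$ or $\bar w$ is $[\Omega_{eq},K]:\bar K$. Its real part vanishes, because $K\mapsto[\Omega_{eq},K]$ generates the isometries $K\mapsto e^{t\Omega_{eq}}Ke^{-t\Omega_{eq}}$. Hence
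\[
\re\langle L_ky,y\rangle\leqslant C|w||y|-c|k|^2|w|^2\leqslant\frac{C^2}{4c|k|^2}|y|^2 .\qedhere
\]
\end{proof}

\subsection{Spectral analysis}

We can now identify the maximal growth rate. The first step below is the only place where the sign of $\lambda-\nu$ decides the outcome.

\begin{prop}[The maximal growth rate]\label{prop:eta}
The number
\[
\eta_*=\sup_{k\in\Z^3}\ \max\{\re z:\ z\text{ is an eigenvalue of }L_k\}
\]
is positive and the supremum is attained. Moreover
\begin{equation}\label{eq:exp}
|e^{tL_k}|\leqslant Ce^{3\eta_*t/2}\qquad\text{for all }k\in\Z^3\text{ and }t\geqslant0 .
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1:} The zero mode is unstable. The vector $q=(1,-i)$ satisfies $Rq=iq$. Consider the plane in $E_0$ on which $w_h=\xi q$ and $a=\zeta q$, with $\xi,\zeta\in\C$, and all other components vanish. By \eqref{eq:L} and \eqref{eq:blocks} this plane is invariant under $L_0$, which acts on $(\xi,\zeta)$ as $id\,I+H$, where
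\[
H=\begin{pmatrix}-\big(2\kappa+id(2\lambda-\nu)\big)/\lambda&-id^2/\lambda\\ i(\lambda-\nu)&0\end{pmatrix},\qquad\det H=-\frac{d^2(\lambda-\nu)}{\lambda}<0 .
\]
The eigenvalues $z_1,z_2$ of $H$ are therefore nonzero, and
\[
\re\Big(\frac1{z_1}+\frac1{z_2}\Big)=\frac{\re\tr H}{\det H}=\frac{2\kappa}{d^2(\lambda-\nu)}>0 .
\]
So one of them has real part $\eta_0>0$, and $L_0$ has an eigenvalue with the same real part.

\textbf{Step 2:} Only finitely many modes matter. If $|k|^2>C_*/\eta_0$, then \eqref{eq:high} shows that every eigenvalue of $L_k$ has real part less than $\eta_0$, and, by Gronwall's inequality, that $|e^{tL_k}|\leqslant e^{\eta_0t}$. Finitely many $k$ remain, so the supremum is attained and $\eta_*\geqslant\eta_0>0$. For each remaining $k$ the Jordan form bounds $|e^{tL_k}|$ by a polynomial in $t$ times $e^{\eta_*t}$. This proves \eqref{eq:exp}.
\end{proof}

\begin{remark}[Comparison with \cite{RT}]\label{rmk:same}
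Our $\eta_*$ is the number so named in \cite[\S3.2]{RT}. Indeed, by \eqref{eq:blocks} the operator $L_k$ is the direct sum of a block acting on $(v,w,a)$ and of the map $(K_h,K_{33})\mapsto(d[R,K_h],0)$, whose spectrum is imaginary. The matrix $\hat{\mathcal B}_k$ of \cite{RT} is the first block, extended by zero to the velocities that we have excluded from $E_k$. The growth rate is defined there through $M_k=Q_k\hat{\mathcal B}_k\bar Q_k$, where $\bar Q_kQ_k$ is the projection that removes those velocities. Thus $M_k$ has the same eigenvalues as $\hat{\mathcal B}_k\bar Q_kQ_k=\hat{\mathcal B}_k$, and those with positive real part are exactly the ones of $L_k$.
\end{remark}

\subsection{The forced linear problem}

The next estimate recovers a time derivative at no cost in $k$, even though $L_k$ has size $|k|^2$.

\begin{prop}[Response to a growing force]\label{prop:forced}
Let $k\in\Z^3$ and $T>0$, and let $f:[0,T]\to E_k$ be continuous with $|f(t)|\leqslant Me^{2\eta_*t}$. Then the solution $y(t)=\int_0^te^{(t-s)L_k}f(s)\,ds$ of $\pdt y=L_ky+f$, $y(0)=0$, satisfies
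\[
|y(t)|+|\pdt y(t)|\leqslant CMe^{2\eta_*t}\qquad\text{for }0\leqslant t\leqslant T .
\]
\end{prop}

\begin{proof}
By \eqref{eq:exp},
\[
|y(t)|\leqslant CM\int_0^te^{3\eta_*(t-s)/2}e^{2\eta_*s}\,ds\leqslant\frac{2C}{\eta_*}Me^{2\eta_*t}.
\]
Now write the equation as $\pdt y=-S_ky+g$. Since $B$ does not depend on $k$, the function $g=By+f$ satisfies $|g(t)|\leqslant CMe^{2\eta_*t}$. In an orthonormal basis of eigenvectors of $S_k$, with eigenvalues $\sigma_j\geqslant0$, the coordinates of $y$ are
\begin{equation}\label{eq:coordinates}
y_j(t)=\int_0^te^{-\sigma_j(t-s)}g_j(s)\,ds,\qquad\text{so that}\qquad\sigma_j|y_j(t)|\leqslant\sup_{s\leqslant t}|g(s)|\leqslant CMe^{2\eta_*t}.
\end{equation}
As $\dim E_k\leqslant11$, this bounds $S_ky$, and hence $\pdt y$.
\end{proof}

\subsection{A maximally unstable solution}

From now on we fix $k_*\in\Z^3$, $z_*\in\C$ and $0\neq y_*\in E_{k_*}$ with $L_{k_*}y_*=z_*y_*$ and $\re z_*=\eta_*$, as provided by Proposition \ref{prop:eta}. The case $k_*=0$ is allowed.

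\begin{lemma}[The growing mode]\label{lem:mode}
The eigenvector $y_*$ can be normalized so that $V(t,x)=\re\big(e^{z_*t+ik_*\cdot x}y_*\big)$ satisfies $\pdt V=LV$ and $\|V(t)\|_{L^2}\geqslant e^{\eta_*t}$ for all $t\in\R$.
\end{lemma}

\begin{proof}
The equation holds because $L$ has real coefficients. Replacing $y_*$ by $iy_*$ if necessary, we may assume that $V(0)\neq0$. The Fourier coefficients of $V$ solve linear ODEs, so $V(t)\neq0$ for every $t$. The function $e^{-\eta_*t}\|V(t)\|_{L^2}$ is thus continuous and positive. It depends on $t$ only through $e^{it\im z_*}$, so it is periodic or constant, and has a positive minimum. It remains to multiply $y_*$ by a large real number.
\end{proof}

\section{Nonlinear estimates}\label{sec:nonlinear}

In this section we reduce \eqref{eq:sys} to a quadratic equation for plane waves and then estimate its nonlinearity.

\subsection{Plane waves}

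Let $\Lambda=\{nk_*:n\in\Z\}$. We measure each Fourier mode against the growth rate $\eta_*$, normalized at the final time.

\begin{definition}[The space of plane waves]\label{def:space}
For $T>0$ let $\rho(t)=e^{\eta_*(t-T)}$, and note that $\rho\leqslant1$ on $[0,T]$. We denote by $\X_T$ the space of real-valued $Z=\sum_{k\in\Lambda}\hat Z_k(t)e^{ik\cdot x}$, with $\hat Z_k\in C^1([0,T];E_k)$, for which
\[
\|Z\|_T=\sum_{k\in\Lambda}e^{|k|}[Z]_k<\infty,\qquad\text{where}\qquad[Z]_k=\sup_{0\leqslant t\leqslant T}\frac{|\hat Z_k(t)|+|\pdt\hat Z_k(t)|}{\rho(t)} .
\]
\end{definition}

This is a closed real subspace of a weighted $\ell^1$ sum of Banach spaces, so it is complete. Because of the factor $e^{|k|}$, the Fourier series of any $Z\in\X_T$ converges in $C^1([0,T];H^m)$ for every $m$. The mode $V$ has at most two nonzero Fourier coefficients, located at $\pm k_*$. It belongs to $\X_T$, and there is a constant $C_0$, independent of $T$, with
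\begin{equation}\label{eq:V}
\|V\|_T\leqslant C_0e^{\eta_*T}.
\end{equation}

For $Z=(u,w,K)$ and $Z'=(u',w',K')$ in $\X_T$ we define the bilinear expression
\begin{equation}\label{eq:N}
N(Z,Z')=\Big(0,\ \ -J_{eq}^{-1}\big(\pdt(Kw')+[W,K']\,\omega_{eq}\big),\ \ [W,K']\Big).
\end{equation}
On plane waves this is the whole nonlinearity.

\begin{lemma}[Reduction to a quadratic equation]\label{lem:reduction}
If $Z\in\X_T$ solves
\begin{equation}\label{eq:reduced}
\pdt Z=LZ+N(Z,Z),
\end{equation}
then $X=X_{eq}+Z$ solves \eqref{eq:sys} with $p=0$.
\end{lemma}

\begin{proof}
For all $j,k\in\Lambda$ we have $\hat u_j\cdot k=0$. Indeed $\hat u_0=0$, and if $j\neq0$ then $k$ is parallel to $j$ and $\hat u_j\cdot j=0$. Consequently $\nabla\cdot u=0$ and $(u\cdot\nabla)X=0$. The first component of \eqref{eq:reduced} is now \eqref{eq:u} with $p=0$. Since $[\Omega_{eq},J_{eq}]=0$, the third component reads
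\[
\pdt K=\ell(w,K)+[W,K]=[\Omega,J],
\]
which is \eqref{eq:J}. Multiplied by $J_{eq}$, the second component therefore reads
\[
J_{eq}\pdt w+(\pdt K)\,\omega_{eq}+\pdt(Kw)=\kappa\nabla\times u+\A w .
\]
The left side is $\pdt(J\omega)=J\pdt\omega+[\Omega,J]\,\omega$, so by \eqref{eq:precession} this is \eqref{eq:omega}.
\end{proof}

\subsection{Estimating the nonlinearity}

A product of two elements of $\X_T$ has size $\rho^2$, which is the kind of force that Proposition \ref{prop:forced} accepts.

\begin{prop}[The bilinear estimate]\label{prop:bilinear}
For every $T>0$ there is a bilinear map $G:\X_T\times\X_T\to\X_T$ such that $G=G(Z,Z')$ solves $\pdt G=LG+N(Z,Z')$ with $G(0)=0$. It satisfies
\begin{equation}\label{eq:bilinear}
\|G\|_T\leqslant C_1\|Z\|_T\|Z'\|_T\qquad\text{and}\qquad\|G(t)\|_{H^m}\leqslant C(m)\,\rho(t)^2\,\|Z\|_T\|Z'\|_T,
\end{equation}
where $C_1$ and $C(m)$ do not depend on $T$.
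\end{prop}

\begin{proof}
The function $N=N(Z,Z')$ is real, and its Fourier coefficients vanish outside $\Lambda$ because $\Lambda+\Lambda=\Lambda$. They are continuous in $t$. They satisfy $\hat N_k(t)\in E_k$, since the first component of $N$ is zero and $[W,K']$ is symmetric. Each term of \eqref{eq:N} is a component of $Z$ or $\pdt Z$ times a component of $Z'$ or $\pdt Z'$, so
\[
|\hat N_k(t)|\leqslant C\rho(t)^2n_k,\qquad\text{where}\qquad n_k=\sum_{j\in\Lambda}[Z]_j[Z']_{k-j}.
\]
Define $\hat G_k(t)=\int_0^te^{(t-s)L_k}\hat N_k(s)\,ds$. These are the coefficients of a real function, as $L_{-k}\bar y=\overline{L_ky}$. Proposition \ref{prop:forced}, with $M=Ce^{-2\eta_*T}n_k$, gives
\[
|\hat G_k(t)|+|\pdt\hat G_k(t)|\leqslant C\rho(t)^2n_k .
\]
Finally, $e^{|k|}\leqslant e^{|j|}e^{|k-j|}$ implies $\sum_ke^{|k|}n_k\leqslant\|Z\|_T\|Z'\|_T$. Both bounds in \eqref{eq:bilinear} follow, the first because $\rho^2\leqslant\rho$.
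\end{proof}

\section{The instability argument}\label{sec:instability}

We now state and prove the precise form of Theorem \ref{thm:informal}. Following \cite[\S5]{RT}, we call $X$ a \emph{strong solution} on $[0,T]$ if $X\in L^\infty([0,T];H^2)$, $\pdt X\in L^\infty([0,T];L^2)$, and \eqref{eq:sys} holds almost everywhere for some pressure.

\begin{thm}[Instability at the maximal rate]\label{thm:main}
Assume \eqref{eq:assumptions}. Let $\eta_*$ be as in Proposition \ref{prop:eta}, let $V$ be as in Lemma \ref{lem:mode}, and set $Z_0=V(0)$. There exist $\theta,\delta>0$ such that the following holds whenever $0<\iota<\delta$ and $T_I=\frac1{\eta_*}\log\frac\theta\iota$. The system \eqref{eq:sys} has a solution $X$ with pressure $p=0$ and initial value $X(0)=X_{eq}+\iota Z_0$, which belongs to $C^1([0,T_I];H^m)$ for every $m$ and satisfies
\begin{equation}\label{eq:escape}
\|X(T_I)-X_{eq}\|_{L^2}>\frac\theta2 .
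\end{equation}
In particular $X$ is a strong solution, and $X$ and $p$ lie in $L^\infty([0,T_I];H^4)$. Furthermore $J\geqslant\frac\nu2I$, and
\begin{equation}\label{eq:tracking}
\|X(t)-X_{eq}-\iota V(t)\|_{H^m}\leqslant C(m)\,\iota^2e^{2\eta_*t}\qquad\text{for }0\leqslant t\leqslant T_I .
\end{equation}
\end{thm}

\begin{proof}
Let $0<\theta\leqslant1/(8C_0C_1)$, with $C_0$ and $C_1$ as in \eqref{eq:V} and \eqref{eq:bilinear}, and take $\delta=\theta$. For $0<\iota<\delta$ the time $T=T_I$ is positive, and $\iota e^{\eta_*t}=\theta\rho(t)$.

\textbf{Step 1:} Construction of the solution. By \eqref{eq:V} we have $\|\iota V\|_T\leqslant C_0\theta$. Consider the map
\[
\Phi(Z)=\iota V+G(Z,Z)
\]
on the closed ball of radius $r=2C_0\theta$ about $0$ in $\X_T$. Since $C_1r\leqslant1/4$, the bound \eqref{eq:bilinear} shows that for $Z$ and $Z'$ in this ball
\[
\|\Phi(Z)\|_T\leqslant\frac r2+C_1r^2\leqslant r,\qquad\|\Phi(Z)-\Phi(Z')\|_T\leqslant2C_1r\|Z-Z'\|_T\leqslant\frac12\|Z-Z'\|_T .
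\]
So $\Phi$ has a fixed point $Z$ in the ball. It solves \eqref{eq:reduced} with $Z(0)=\iota Z_0$, and by Lemma \ref{lem:reduction} the function $X=X_{eq}+Z$ solves \eqref{eq:sys} with $p=0$.

\textbf{Step 2:} Escape. The second bound in \eqref{eq:bilinear}, applied to $Z-\iota V=G(Z,Z)$, gives
\[
\|Z(t)-\iota V(t)\|_{H^m}\leqslant4C_0^2\,C(m)\big(\theta\rho(t)\big)^2,
\]
which is \eqref{eq:tracking}. Taking $m=0$ and $t=T$, and using Lemma \ref{lem:mode}, we obtain
\[
\|Z(T)\|_{L^2}\geqslant\iota e^{\eta_*T}-C\theta^2=\theta-C\theta^2 .
\]
Also $\|J(t)-J_{eq}\|_{L^\infty}\leqslant C\|Z\|_T\leqslant C\theta$. None of these constants depends on $\theta$ or $\iota$. Fixing $\theta$ small enough therefore yields both \eqref{eq:escape} and $J\geqslant\frac\nu2I$.
\end{proof}

Since $\iota Z_0\to0$ in $L^2$ as $\iota\to0$, Theorem \ref{thm:informal} follows.

For data of the form $X_{eq}+\iota Z_0$, here as in \cite{RT}, the spectrum of $J$ is only approximately $\{\lambda,\lambda,\nu\}$. If one wants all the bodies to have exactly these moments of inertia, it suffices to start the same construction at $t=-\infty$.

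\begin{cor}[Homogeneous microstructure]\label{cor:homogeneous}
Theorem \ref{thm:main} also holds with the initial condition replaced by the requirement that $J(t,x)$ have spectrum $\{\lambda,\lambda,\nu\}$ for all $t$ and $x$. By \eqref{eq:tracking}, in this case $X(0)=X_{eq}+\iota Z_0+O(\iota^2)$ in every $H^m$.
\end{cor}

\begin{proof}
Replace $[0,T]$ by $(-\infty,T]$ and $\int_0^t$ by $\int_{-\infty}^t$ in Proposition \ref{prop:forced} and in Section \ref{sec:nonlinear}, and drop the conditions at $t=0$. The integral defining $y$ converges by \eqref{eq:exp} and obeys the same bound. The formula \eqref{eq:coordinates} remains valid, because $\sigma_j\geqslant0$ and $y(t)\to0$ as $t\to-\infty$. The remaining estimates are unchanged, so the proof of Theorem \ref{thm:main} gives a solution on $(-\infty,T_I]$, with $J\to J_{eq}$ uniformly as $t\to-\infty$. This solution satisfies $\pdt J=[\Omega,J]$, whence $\pdt\tr(J^n)=0$ for $n=1,2,3$. Thus $J$ has the same spectrum as $J_{eq}$.
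\end{proof}

\appendix
\section{Uniqueness}\label{sec:uniqueness}

Theorem \ref{thm:informal} speaks of \emph{the} solution with given data. The usual energy comparison justifies this, also against competitors that are not plane waves.

\begin{prop}[Uniqueness among strong solutions]
Let $X$ be a solution from Theorem \ref{thm:main} or Corollary \ref{cor:homogeneous}. Let $X'=(u',\omega',J')$ be a strong solution on $[0,T']$, where $T'\leqslant T_I$, with $J'$ symmetric and $X'(0)=X(0)$. Then $X'=X$ on $[0,T']$.
\end{prop}

\begin{proof}
By interpolation $X'$ is continuous in time with values in $H^{7/4}\subset C^0(\T^3)$. Let $t_1$ be the largest time such that $X'=X$ on $[0,t_1]$, and suppose that $t_1<T'$. Then $J'\geqslant\frac\nu4I$ on some interval $[t_1,t_2]$ with $t_2>t_1$. Set $Y=(v,w,K)=X'-X$ and $D=\pdt+u'\cdot\nabla$. Since $X'$ is bounded and $X$ is $C^1$, subtracting the equations gives
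\[
Dv+\nabla p'=\tilde\mu\Delta v+\kappa\nabla\times w+O(|Y|),\qquad J'Dw=\kappa\nabla\times v+\A w+O(|Y|),\qquad DK=O(|Y|),
\]
and $DJ'=[\Omega',J']$ is bounded. In this proof the implied constants may depend on $X$ and $X'$. We test the three equations against $v$, $w$ and $K$. The transport and pressure terms drop out because $u'$ and $v$ are divergence-free. The displayed linear terms contribute a nonpositive amount, by Parseval's identity and \eqref{eq:S}, which uses only $k\cdot v=0$. Hence
\[
\mathcal E(t)=\int_{\T^3}|v|^2+J'w\cdot w+|K|^2
\]
satisfies $\mathcal E'\leqslant O(\mathcal E)$ almost everywhere on $[t_1,t_2]$, and $\mathcal E(t_1)=0$. By Gronwall's inequality $Y=0$ on $[t_1,t_2]$, which contradicts the choice of $t_1$.
\end{proof}

\end{document}
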